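\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{On matrix perpetuities with light tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix perpetuity $X$ is the sum of a series of independent and identically distributed random vectors discounted by a product of random matrices. Kesten's theorem describes its tail when that tail is heavy. We treat the light-tailed case. Our main result gives the precise (non-logarithmic) asymptotics of $\mmp\{\ip vX>x\}$ and $\mmp\{|X|>x\}$ in dimension $d\geq 2$ when the law of the matrices is comparable to an isotropic one. A single formula covers Poissonian, exponential and gamma-like tails, and no regular variation is needed. For every irreducible law of the matrices and bounded nondegenerate noise, we show that Kesten's moment function determines the order of the logarithmic tail. We also find the exponential decay rate in each direction when the coefficients are arbitrarily dependent. An example shows that, for scalar coefficients of both signs, no criterion of the usual type can decide whether a one-sided exponential moment is finite.
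\end{abstract}

\section{Introduction}

Fix $d\in\mn$ and let $(A_n,B_n)_{n\in\mn}$ be independent copies of a pair $(A,B)$ formed by a random real $d\times d$ matrix and a random vector in $\mr^d$. Write $\Pi_0:=I$, $\Pi_n:=A_1\cdots A_n$ and $X_n:=\sum_{k=1}^n\Pi_{k-1}B_k$. We always assume that $\Pi_n\to0$ a.s.\ and that the series
$$X:=\sum_{k\geq1}\Pi_{k-1}B_k$$
converges a.s. Its sum is called a \emph{matrix perpetuity}. The law of $X$ is the stationary law of the vector autoregression with random coefficients $(A_n,B_n)$; see \cite{BDM} for background.

For $d=1$, Goldie and Gr\"ubel \cite{GG} found that $X$ has a light tail when $|A|\leq1$ and $B$ has one. Exponential moments were then studied in \cite{AD,AIR,BDIM}, and the logarithm of the tail in \cite{Hit,HW,Kol,LK}. Precise asymptotics are harder to obtain. Buraczewski, Dyszewski, Iksanov and Marynych \cite{BDIM}, continuing \cite{DZ}, gave conditions for \emph{gamma-like} tails $ax^ce^{-bx}$. In the precise results known to us in which a random $A$ affects more than a constant factor, one of the two inputs has a special law. Either $A$ is beta distributed \cite{dB,BDIM,II}, or $X$ is the exponential functional of a subordinator, which corresponds to an exponential $B$ \cite{Haas,MZ,MS}.

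For $d\geq2$ the heavy-tailed case has a rich theory, which starts with Kesten \cite{Kes}; see also \cite{AM,GL}. We know of no counterpart for light tails. One can dominate $|X|$ by the scalar perpetuity generated by the norms of $A$ and $B$, but this ignores the motion of directions, and it gives nothing when $\|A\|=1$ a.s. The purpose of this paper is to supply such a counterpart. Its guiding idea is that Kesten's exponent, which does not exist for light tails, should be replaced by an exponent that depends on the level $x$.

\section{Main results}\label{main}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\ms$ for the unit sphere and $\sigma$ for the uniform distribution on $\ms$. For $v\in\mr^d$, put $\varphi(v):=\me e^{\ip vB}$ and $\psi(v):=\me e^{\ip vX}$. Let $\Sigma$ be the closed semigroup generated by $I$ and the support of $A$. We call $A$ \emph{irreducible} if $\{0\}$ and $\mr^d$ are the only subspaces invariant under $\Sigma$.

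Kesten's exponent is the positive root of $k(p)=1$, where
$$k(p):=\lim_{n\to\infty}\big(\me\|\Pi_n\|^p\big)^{1/n}.$$
If $\Sigma$ is bounded, there is no such root. In its place we use
$$\kappa(x):=\sup\{p\geq1:\ k(p)\leq(1-1/x)^p\},$$
which is Kesten's exponent for the slightly inflated matrix $(1-1/x)^{-1}A$.

\begin{thm}\label{order}
Assume that $A$ is irreducible and that $X$ is not a.s.\ constant.

\noindent (I) If $\Sigma$ is unbounded, then $\me|X|^p=\infty$ for some $p>0$. If $\Sigma$ is bounded, then $|X|$ has a finite exponential moment of some positive order if, and only if, $|B|$ has one.

\noindent (II) Suppose that $\Sigma$ is bounded, and that $B$ is bounded, independent of $A$ and not concentrated on an affine hyperplane. Then there is a constant $C$ such that
\begin{equation}\label{moments}
\frac{C^{-1}}{1-k(p)^{1/p}}\leq\big(\me|X|^p\big)^{1/p}\leq\frac{C}{1-k(p)^{1/p}},\quad p\geq1.
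\end{equation}
If $\lim_{p\to\infty}k(p)^{1/p}<1$, then $X$ is bounded. Otherwise, for some $C$ and all large $x$,
\begin{equation}\label{logtail}
e^{-\kappa(Cx)}\leq\mmp\{|X|>x\}\leq e^{-\kappa(x/C)}.
\end{equation}
\end{thm}

\begin{rem}
For $d=1$, part (I) goes back to \cite{GG}, and two-sided bounds in the spirit of \eqref{logtail} were found in \cite{Hit}. The limit of $k(p)^{1/p}$ is the joint spectral radius of the support of $A$; compare \cite{OM}. Thus the joint spectral radius takes over the role that the essential supremum of $|A|$ plays in dimension one.
\end{rem}

We turn to precise asymptotics. Let $d\geq2$ and let $A$ and $B$ be independent. We use three conditions.
\begin{itemize}
\item[(A1)] There are a probability measure $\mu\neq\delta_1$ on $[0,1]$ and a constant $C_0$ with the following property. For every $v\in\ms$, the law of $A^\top v$ lies between $C_0^{-1}$ and $C_0$ times the rotation invariant law whose radial part is $\mu$.
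\item[(A2)] $\mu([1-t,1])\geq ct^\beta$ for some $c,\beta>0$ and all $t\in(0,1)$.
\item[(B)] $\mmp\{B\neq0\}>0$, all exponential moments of $|B|$ are finite, and $\log\me e^{2s|B|}=O(\log\me e^{s|B|})$ as $s\to\infty$.
\end{itemize}
These conditions imply that $\Pi_n\to0$ and that the series converges, because $\sup_{v\in\ms}\me|A^\top v|<1$. Given $v\in\ms$ and $x>0$, put
$$w:=\frac{A^\top v}{|A^\top v|},\qquad \eta:=\frac1{|A^\top v|}-1,\qquad Z:=\ip wB-x\eta .$$
On $\{A^\top v=0\}$ we set $Z=-\infty$, and every integrand containing $e^{\lambda Z}$ is zero there. For $\lambda>0$, define an operator on bounded Borel functions on $\ms$ by
$$T_{\lambda,x}f(v):=\me\big[e^{\lambda Z}f(w)\big],$$
and let $\rho(\lambda,x)$ be its spectral radius. By Lemma \ref{spec} below, for all $x$ above some $x_0$ the equation
$$\rho(\lambda,x)=1$$
has a unique positive root $\lambda(x)$. Let $h_x>0$ and $\nu_x$ be the corresponding eigenfunction and eigenmeasure, normalized by $\int h_x\,\dd\sigma=\int h_x\,\dd\nu_x=1$. With $\lambda=\lambda(x)$, put
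$$\mathbf{E}_x\,g(w,Z):=\int_\ms\me\big[e^{\lambda Z}h_x(w)g(w,Z)\big]\nu_x(\dd v),\qquad m(x):=\mathbf{E}_xZ,$$
$$\omega(x):=\frac1{m(x)}\,\mathbf{E}_x\Big[\frac12\lambda'(x)Z^2+Z\,\partial_x\log h_x(w)\Big].$$
Here is our principal result.

\begin{thm}\label{precise}
Let $d\geq2$, let $A$ and $B$ be independent, and assume (A1), (A2) and (B). Then there is $c_*\in(0,\infty)$ such that, uniformly in $v\in\ms$,
\begin{equation}\label{proj}
\mmp\{\ip vX>x\}\sim c_*\,\varphi(\lambda(x)v)\,h_x(v)\exp\Big(-\int_{x_0}^x\big(\lambda(y)+\omega(y)\big)\dd y\Big),\quad x\to\infty.
\end{equation}
Furthermore, for each continuous $f:\ms\to(0,\infty)$, as $x\to\infty$,
\begin{equation}\label{radial}
\me\big[f(X/|X|);\,|X|>x\big]\sim\frac{2\sqrt\pi}{\Gamma(d/2)}\Big(\frac{x\lambda(x)}2\Big)^{(d-1)/2}\int_\ms f(v)\,\mmp\{\ip vX>x\}\,\sigma(\dd v).
\end{equation}
\end{thm}

\begin{rem}
Condition (A1) forces $\|A\|\leq1$. It holds whenever $A$ has a density, bounded away from $0$ and $\infty$, with respect to a law on contractions that is invariant under left and right rotations and is not concentrated on orthogonal matrices. It plays the role of the density assumption in Theorem 6 of \cite{Kes}, but is more restrictive. We do not obtain precise asymptotics for all irreducible laws, and the constant $c_*$ is not explicit.

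On the other hand, (A2) is only a lower bound, so $\mu$ may be atomic or singular. Condition (B) holds for bounded and for Gaussian $B$. No nonlattice assumption appears, because for $d\geq2$ the random direction does the smoothing.
\end{rem}

\begin{rem}
For $|A^\top v|$ close to $1$ we have $e^{-\lambda x\eta}\approx|A^\top v|^{\lambda x}$. Thus $T_{\lambda,x}$ is essentially Kesten's transfer operator of order $\lambda x$, weighted by the moment generating function of $B$. The term $\omega(x)$ is $O(x^{-1}\log^Cx)$ and produces the prefactor. Level-dependent exponents are familiar in dimension one, from the WKB method and from \cite{AN,DKW,Haas,Kol}. The change of measure by an eigenfunction is the usual one for Markov additive processes \cite{NN}.
\end{rem}

Gamma-like tails arise when $\mu$ has an atom at $1$. In that case let $b$, $h$, $\nu$ and $m$ be defined like $\lambda(x)$, $h_x$, $\nu_x$ and $m(x)$, but for the operator $T_{\lambda,\infty}f(v):=\me[e^{\lambda\ip wB}f(w);\,\eta=0]$. Define a finite measure on $(0,\infty)$ by
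$$G(\dd t):=\frac1m\int_\ms\me\big[\varphi(bw)h(w);\,\eta\in\dd t\big]\nu(\dd v).$$

\begin{cor}\label{gamma}
In the setting of Theorem \ref{precise}, suppose that $\mu(\{1\})>0$ and $\mu([1-t,1))=O(t)$ as $t\to0$. Then, for some $a_0>0$ and uniformly in $v\in\ms$,
$$\mmp\{\ip vX>x\}\sim a_0\,\varphi(bv)h(v)\exp\Big(-bx+\int_{(0,\infty)}\frac{1-e^{-bxt}}{bt}\,G(\dd t)\Big),\quad x\to\infty.$$
The law of $X/|X|$ given $|X|>x$ converges weakly to the law with $\sigma$-density proportional to $\varphi(bv)h(v)$. If also $G((0,t])=gt+O(t^{1+\varepsilon})$ for some $g\geq0$ and $\varepsilon>0$, then, for some $a>0$,
$$\mmp\{|X|>x\}\sim a\,x^{(d-1)/2+g/b}\,e^{-bx},\quad x\to\infty.$$
\end{cor}

The exponent $(d-1)/2$ is geometric, of Ornstein--Zernike type. The exponent $g/b$ comes from the matrices that are close to being orthogonal. It is the analogue of the exponent found in \cite{BDIM} for beta distributed $A$.

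Section \ref{examples} contains examples. Section \ref{crit} deals with exponential moments and with the exponential decay rate in a given direction, for general dependent $A$ and $B$. There we also discuss the problem on coefficients of both signs raised in \cite{BDIM}. The proofs occupy Sections \ref{p1}, \ref{p2} and \ref{p3}.

\section{Illustrating examples}\label{examples}

Put $\bar\varphi(\lambda):=\int_\ms\varphi(\lambda w)\sigma(\dd w)$ and $M(s):=\int_{(0,1]}e^{-s(1/\alpha-1)}\mu(\dd\alpha)$. Condition (A1) gives
\begin{equation}\label{rho}
C_0^{-1}M(\lambda x)\bar\varphi(\lambda)\leq\rho(\lambda,x)\leq C_0M(\lambda x)\bar\varphi(\lambda),
\end{equation}
from which the order of $\lambda(x)$ can be read off.

\begin{ex}
Let $A$ have a Lebesgue density on $\{\|a\|\leq1\}$ that is bounded away from $0$ and $\infty$. Under the uniform law on this set, the first row $y$ has density proportional to $(1-|y|^2)^{(d-1)/2}$. Indeed, the other rows form a matrix $a'$ subject only to $a'^\top a'\leq I-yy^\top$. Hence (A1) and (A2) hold, and $M(s)$ is of order $s^{-(d+1)/2}$.

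If $B$ is bounded and $L:={\rm ess\,sup}\,|B|>0$, then $\log\bar\varphi(\lambda)\sim L\lambda$. So Theorem \ref{precise} gives the precise form of a Poissonian tail, with
$$\log\mmp\{\ip vX>x\}\sim-\frac{d+1}{2L}\,x\log x\quad\text{for every }v\in\ms.$$
This is true even if $B$ is constant. If $B$ is centered Gaussian and $s^2>0$ is the top eigenvalue of its covariance matrix, then the right-hand side becomes $-s^{-1}x\sqrt{(d+1)\log x}$.
\end{ex}

\begin{ex}
Let $A=\alpha O$, where $O$ is an orthogonal matrix whose density with respect to Haar measure is bounded away from $0$ and $\infty$. Let $\alpha$ be independent of $O$, equal to $1$ with probability $p\in(0,1)$, and uniform on $(0,1)$ otherwise. Let $B$ satisfy (B), and denote by $\Phi(\lambda)$ the spectral radius of $f\mapsto\me[\varphi(\lambda O^\top v)f(O^\top v)]$. Then $\Phi(b)=1/p$, $m=p\Phi'(b)$ and $G((0,t])=(1-p)(pm)^{-1}t/(1+t)$. By Corollary \ref{gamma},
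$$\mmp\{|X|>x\}\sim ax^ce^{-bx},\qquad c=\frac{d-1}2+\frac{1-p}{p^2b\,\Phi'(b)}.$$
For standard normal $B$ we have $\Phi(\lambda)=e^{\lambda^2/2}$. Then $b^2=2\log(1/p)$ and $c=(d-1)/2+(1-p)/(pb^2)$.
\end{ex}

\begin{ex}
Irreducibility cannot be dropped from Theorem \ref{order}(I). Let $A$ equal $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or $0$ with equal probabilities, and let $B=(0,1)^\top$. Then $|X|$ is comparable to the square of a geometric variable. All its power moments are finite although $\Sigma$ is unbounded.

Nor does part (II) hold for every bounded $B$. The following construction adapts the resonance example of \cite{PJ}. Let $y\mapsto Ay+B$ be, with equal probabilities, either the rotation of the plane by the angle $\pi(\sqrt5-1)/2$ or the map $(y_1,y_2)\mapsto(y_1,1)$. Then $A$ is irreducible and $k(p)\geq1/2$, so $\kappa(x)=O(x)$. Nevertheless, $-\log\mmp\{|X|>x\}$ is of order $x^3$.

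To see this, note that the second map changes $|y|^2$ by $1-y_2^2$. The angle is a badly approximable multiple of $\pi$. So at distance $t$ from the origin, two norm-increasing uses of the second map are separated by at least $ct$ rotations, while at most $Ct$ rotations suffice to reach $|y_2|\leq1/2$. Therefore the least number $N(x)$ of maps needed to take $0$ outside the ball of radius $x$ is of order $x^3$. Finally, by \eqref{dec} and Lemma \ref{small} below,
$$\mmp\{|X|>x-C\}\geq2^{-N(x)-1},\qquad\mmp\{|X|>x+1\}\leq\me\|\Pi_{N(x)-1}\|\,\me|X|\leq Ce^{-cN(x)}.$$
\end{ex}

\section{Criteria for the finiteness of directional exponential moments}\label{crit}

In this section $A$ and $B$ may be dependent, and $A$ need not be irreducible. We assume that
\begin{equation}\label{stand}
\Sigma\text{ is bounded}\quad\text{and}\quad\me e^{r|B|}<\infty\text{ for some }r>0.
\end{equation}
By Theorem \ref{order}(I), this is necessary for $|X|$ to have an exponential moment in the irreducible nondegenerate case. We shall often use the decomposition
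\begin{equation}\label{dec}
X=X_n+\Pi_nX^{(n)},
\end{equation}
in which $X^{(n)}$ is a copy of $X$ independent of $(\Pi_n,X_n)$. It also holds at finite stopping times.

The norm $|v|_*:=\sup_{s\in\Sigma}|s^\top v|$ satisfies $|A^\top v|_*\leq|v|_*$. Call a compact set $K\subset\mr^d$ \emph{invariant} if $s^\top K\subset K$ for all $s\in\Sigma$. For such $K$ put
$$\theta_n(K):=\sup_{v\in K\setminus\{0\}}\me\big[e^{\ip v{X_n}};\ |\Pi_n^\top v|_*=|v|_*\big],\qquad\theta(K):=\lim_{n\to\infty}\theta_n(K)^{1/n}.$$
The limit exists by submultiplicativity as soon as $\varphi$ is bounded on $K$. It is the spectral radius of the operator
$$\mathcal{T}f(v):=\me\big[e^{\ip vB}f(A^\top v);\ |A^\top v|_*=|v|_*\big].$$
Only norm-preserving products enter, as in the theory of Mather sets for the joint spectral radius \cite{Mor}.

\begin{thm}\label{criterion}
Suppose \eqref{stand}, and let $K$ be an invariant compact set with $\me\sup_{v\in K}e^{\ip vB}<\infty$. Then $\psi$ is bounded on $K$ if, and only if, $\theta(K)<1$.
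\end{thm}

For $u\neq0$ the orbit $K_u:=\{s^\top u:s\in\Sigma\}$ is compact and invariant. Put
$$b(u):=\sup\{r>0:\ \varphi\text{ is bounded on }rK_u\text{ and }\theta(rK_u)<1\}.$$

\begin{thm}\label{rate}
Suppose \eqref{stand} and let $u\neq0$. Then $\sup\{r>0:\me e^{r\ip uX}<\infty\}=b(u)$. If $B$ is bounded, then
$$\lim_{x\to\infty}x^{-1}\log\mmp\{\ip uX>x\}=-b(u).$$
\end{thm}

\begin{rem}
For $d=1$ and $K=[-r,r]$, the condition $\theta(K)<1$ concerns a $2\times2$ matrix and is the criterion of \cite{AIR}. For $A>0$ and $K=[0,r]$ it is the criterion of \cite{BDIM}, where the left tail of $B$ is unrestricted. The abscissa of convergence for $d=1$ is in \cite{AD}.
\end{rem}

When $d=1$ and both $A$ and $B$ take both signs, a criterion for $\me e^{rX}<\infty$ was left open in \cite{BDIM}. Under \eqref{stand} only the value $r=b(1)$ is undecided. We now show that at this value there is no criterion of the type known in the other cases.

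\begin{ex}
Let $1-B$ be standard exponential, so that $\varphi(s)=e^s/(1+s)$ for $s>-1$. Let $A$ be independent of $B$, with density $\vartheta\in(0,1)$ on $(0,1)$ and density proportional to $(a+1/2)^q$ on $(-1/2,0)$, where $q>0$. We claim that
\begin{equation}\label{nogo}
\me e^{2X}<\infty\quad\text{if, and only if,}\quad\vartheta<eq.
\end{equation}
Theorem \ref{criterion} with $K=[-s,2s]$, $s<1$, shows that $\psi$ is finite on $(-1,2)$. By \eqref{dec},
\begin{equation}\label{volt}
\psi(t)=\varphi(t)\Big(\frac\vartheta t\int_0^t\psi(y)\dd y+\me[\psi(tA);A<0]\Big).
\end{equation}
For $t=-s$ with $s\in[1/2,1)$ the last expectation is bounded. So $H(s):=\int_0^s\psi(-y)\dd y$ satisfies
$$H'(s)=\Big(\frac{\vartheta/e}{1-s}+O(1)\Big)\big(H(s)+R(s)\big)$$
with a bounded $R\geq0$. Hence $\psi(-s)=H'(s)$ is of order $(1-s)^{-1-\vartheta/e}$, and $\me[\psi(2A);A<0]$ is finite exactly when $\vartheta<eq$. If it is infinite, so is $\psi(2)$. If it is finite, then $\me[\psi(tA);A<0]$ is bounded for $t\in[1,2]$ by convexity. Gronwall's inequality applied to \eqref{volt} then bounds $\psi$ on $[1,2)$, and Fatou's lemma gives $\psi(2)<\infty$. This proves \eqref{nogo}.

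Now take $q=1/(2e)$ and compare $\vartheta=1/2$ with $\vartheta=1/2-\varepsilon$. The two laws of $(A,B)$ have the same support and no atoms, and their density ratio is $1+O(\varepsilon)$. So any nonnegative function of finitely many $(A_k,B_k)$ is integrable under both laws or under neither. Yet $\me e^{2X}$ is finite for only one of them. Consequently, no criterion can be built from such integrability conditions, the support, and the behavior on $\{A=\pm1\}$. These are the ingredients of all the criteria in \cite{AIR,BDIM}.
\end{ex}

\section{Proofs of Theorems \ref{criterion}, \ref{rate} and \ref{order}}\label{p1}

Below, $c$ and $C$ are positive constants whose values may change. For a matrix $s$ put $\|s\|_*:=\sup_{v\neq0}|s^\top v|_*/|v|_*$. This norm is submultiplicative and is at most $1$ on $\Sigma$.

\begin{lem}\label{small}
Under \eqref{stand}, the variable $\Xi:=\sum_{k\geq1}\|\Pi_{k-1}\||B_k|$ has a finite exponential moment of some positive order.
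\end{lem}
\begin{proof}
Choose $l$ with $\mmp\{\|\Pi_l\|_*\leq1/2\}>0$. Cut the indices into blocks of length $l$, and call a block good if the product of its matrices has $\|\cdot\|_*$-norm at most $1/2$. Let $V_j$, $j\geq0$, be the sum of the $|B_k|$ after the $j$th good block, up to the end of the next good block. The $V_j$ are independent and identically distributed. With $V:=|B_1|+\dots+|B_l|$,
$$\me e^{sV_0}=\frac{\me[e^{sV};\|\Pi_l\|_*\leq1/2]}{1-\me[e^{sV};\|\Pi_l\|_*>1/2]}<\infty$$
for small $s>0$. Since $\Xi\leq C\sum_{j\geq0}2^{-j-1}V_j$, the claim follows by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
{\sc Necessity}. Clearly $\inf_K\psi>0$. Choose $l$ and $C$ with $\mmp\{\|\Pi_l\|_*<1,|X_l|\leq C\}>0$. By \eqref{dec},
$$\psi(v)=\me\big[e^{\ip v{X_l}}\psi(\Pi_l^\top v)\big]\geq\mathcal{T}^l\psi(v)+c,\quad v\in K\setminus\{0\}.$$
If $\psi$ is bounded on $K$, this gives $\mathcal{T}^l\psi\leq(1-c')\psi$ with $c'>0$, whence $\theta(K)<1$. The integrability assumption was not used here.

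{\sc Sufficiency}. Put $\psi_n(v):=\me e^{\ip v{X_n}}$. By Lemma \ref{small}, there is $t_0>0$ such that the $\psi_n$ are uniformly bounded on $\{|v|_*\leq t_0\}$. Choose $l$ with $\theta_l(K)<1$. The function
$$(v,\delta)\mapsto\me\big[e^{\ip v{X_l}};\ |\Pi_l^\top v|_*\geq|v|_*-\delta\big]$$
is upper semicontinuous on $K\times[0,\infty)$. Indeed, the integrand is upper semicontinuous and is dominated by the integrable variable $\prod_{k\leq l}\sup_{v\in K}e^{\ip v{B_k}}$. By compactness, there are $\delta\in(0,t_0)$ and $\theta'<1$ such that this function is at most $\theta'$ for all $v\in K$ with $|v|_*\geq t_0$.

Let $\Psi_N(t)$ be the supremum of $\psi_{nl}(v)$ over $n\leq N$ and $v\in K$ with $|v|_*\leq t$. It is finite. From $\psi_{nl}(v)=\me[e^{\ip v{X_l}}\psi_{(n-1)l}(\Pi_l^\top v)]$ we obtain
$$\Psi_N(t)\leq C+\theta'\Psi_N(t)+C\Psi_N(t-\delta),\quad t\geq t_0,$$
with $C$ independent of $N$. Finitely many applications bound $\Psi_N(t)$ uniformly in $N$. Fatou's lemma then bounds $\psi$ on $K$.
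\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The sets $\{\varphi<\infty\}$ and $\{\psi<\infty\}$ are convex neighborhoods of $0$. Let $0<r'<r$.

Suppose that $\varphi$ is bounded on $rK_u$ and $\theta(rK_u)<1$. Then $r'K_u$ lies in a polytope on whose vertices $\varphi$ is finite, so $\me\sup_{v\in r'K_u}e^{\ip vB}<\infty$. H\"older's inequality gives $\theta(r'K_u)<1$. Thus $\psi(r'u)<\infty$ by Theorem \ref{criterion}.

Conversely, suppose that $\psi(ru)<\infty$. By \eqref{dec}, $\psi(r\Pi_n^\top u)<\infty$ a.s.\ for all $n$. Hence $rK_u$ lies in the closure of $\{\psi<\infty\}$, and $r'K_u$ lies in its interior. So $\psi$ is bounded on $r'K_u$. The same is true of $\varphi$, because $\psi(v)\geq\varphi(v)\inf_{r'K_u}\psi$ there. The necessity part above gives $\theta(r'K_u)<1$. This proves the first claim.

Now let $B$ be bounded. By Markov's inequality, only a lower bound on the tail is needed, and we may assume $b:=b(u)<\infty$. Let $L$ bound $|\ip vB|$ for $v\in K_u$, and put
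$$U(x):=\sup_{v\in K_u}\mmp\{\sup_n\ip v{X_n}>x\}.$$
Stopping at the first passage above $x$ gives $U(x+y+L)\leq U(x)U(y)$ for $x,y>0$. If $U(x)\leq e^{-r(x+L)}$ for some $x>0$, then iteration gives $\psi(r'u)<\infty$ for all $r'<r$, so that $r\leq b$. Therefore $U(x)\geq e^{-b(x+L)}$ for all $x>0$.

By Lemma \ref{small}, there is $R$ with $\mmp\{\Xi>Rx\}\leq U(x)/4$ for large $x$. So for each large $x$ there is $v\in K_u$ such that, with probability at least $U(x)/4$, the sequence $\ip v{X_n}$ first exceeds $x$ at a time $\tau$ with $|X_\tau|\leq Rx$. Fix $\varepsilon>0$. If $|v'-v|<\varepsilon$, then \eqref{dec} at time $\tau$ gives
$$\mmp\{\ip{v'}X>(1-\varepsilon R)x-C\}\geq U(x)/8.$$
Since $K_u$ is compact, there are $c_\varepsilon,C_\varepsilon>0$ such that each $v\in K_u$ admits an $n$ with $\mmp\{|\Pi_n^\top u-v|<\varepsilon,|X_n|\leq C_\varepsilon\}\geq c_\varepsilon$. Using \eqref{dec} once more,
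$$\mmp\{\ip uX>(1-\varepsilon R)x-C'_\varepsilon\}\geq c'_\varepsilon e^{-bx}.$$
It remains to let $\varepsilon\to0$.
\end{proof}

Write $\|\cdot\|_p$ for the $L^p$-norm of $|\cdot|$, and put $a_n(p):=(\me\|\Pi_n\|^p)^{1/p}$ and $\gamma_p:=k(p)^{1/p}$. The next lemma is a form of the quasi-multiplicativity of irreducible families \cite{Feng,Pro}. What matters here is that its constant does not depend on $p$.

\begin{lem}\label{quasi}
If $A$ is irreducible, there is a constant $C$ such that $\gamma_p^n\leq a_n(p)\leq C\gamma_p^n$ for all $n\in\mn$ and all $p\geq1$ with $a_1(p)<\infty$ and $\gamma_p\leq1$.
\end{lem}
\begin{proof}
The first inequality follows from submultiplicativity. For $v\neq0$, the images of $v$ under products of at most $d-1$ matrices from the support of $A$ span $\mr^d$. By compactness, there is $c>0$ with $\max_{j<d}\me|\ip u{\Pi_jv}|\geq c$ for all $u,v\in\ms$. Hence $\max_{j<d}\me\|s\Pi_js'\|\geq c\|s\|\|s'\|$ for all matrices $s$ and $s'$. It follows that
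$$\sum_{j<d}a_{l+j+n}(p)^p\geq c^pa_l(p)^pa_n(p)^p,$$
so $a_{l+j+n}(p)\geq(c/d)a_l(p)a_n(p)$ for some $j<d$. By iteration, for each $i$ there is $n_i\in[in,i(n+d)]$ with $a_{n_i}(p)\geq(c/d)^{i-1}a_n(p)^i$. Taking $i$th roots and letting $i\to\infty$ gives $(c/d)a_n(p)\leq\gamma_p^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
{\sc Part} (I). Suppose that all moments of $|X|$ are finite. The affine hull of the support of $X$ is a.s.\ mapped into itself by $y\mapsto Ay+B$. Its direction space is therefore invariant and nonzero, so it equals $\mr^d$. Consequently $\inf_{u\in\ms}\me|\ip u{X-X'}|>0$ for an independent copy $X'$. Resampling $X^{(n)}$ in \eqref{dec} gives $2\|X\|_p\geq ca_n(p)$ for all $n$. Thus $\gamma_p\leq1$, and Lemma \ref{quasi} gives $a_n(p)\leq C$ for all $n$ and $p$. Letting $p\to\infty$ shows that $\Sigma$ is bounded.

If $\Sigma$ is bounded, the stated equivalence follows from Lemma \ref{small} and from $|B_1|\leq|X|+C|X^{(1)}|$.

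{\sc Part} (II). Since $\Sigma$ is bounded and $\Pi_n\to0$, the function $k$ is nonincreasing and $k(1)<1$. Put $\xi(p):=1/(1-\gamma_p)$. This function is nondecreasing. For $t\geq1$ we have $\gamma_{tp}\leq\gamma_p^{1/t}\leq1-(1-\gamma_p)/t$, that is,
\begin{equation}\label{xi}
\xi(tp)\leq t\,\xi(p).
\end{equation}
In particular, $\xi$ is continuous and $\xi(p)\leq Cp$. The upper bound in \eqref{moments} follows from Minkowski's inequality and Lemma \ref{quasi}.

For the lower bound, resample $B_1,\dots,B_n$. This gives $2\|X\|_p\geq\|\sum_{k\leq n}\Pi_{k-1}(B_k-B_k')\|_p$ with independent copies $B_k'$. There are $\delta,q>0$ such that $\mmp\{\ip u{B-B'}\geq\delta\}\geq q$ for all $u\in\ms$. Given the matrices, choose $u\in\ms$ with $|\Pi_{n-1}^\top u|=\|\Pi_{n-1}\|$. Since $\Sigma$ is bounded, $|\Pi_{k-1}^\top u|\geq c\|\Pi_{n-1}\|$ for all $k\leq n$. With conditional probability at least $q^n$,
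$$\ip{\Pi_{k-1}^\top u}{B_k-B_k'}\geq\delta|\Pi_{k-1}^\top u|\quad\text{for all }k\leq n.$$
Hence $\|X\|_p\geq c\,nq^{n/p}\gamma_p^{n-1}$. Take $n=\lfloor\xi(p)\rfloor$. Then $n\leq Cp$ and $\gamma_p^{n-1}\geq(1-1/n)^{n-1}\geq1/e$. This proves \eqref{moments}.

If $\xi$ is bounded, so is $X$. Otherwise $\xi(\kappa(x))=x$ for large $x$. Markov's inequality gives $\mmp\{|X|>C\xi(p)\}\leq e^{-p}$. By \eqref{moments} and \eqref{xi}, $\|X\|_{2p}\leq C\|X\|_p$. The Paley--Zygmund inequality then gives $\mmp\{|X|>c\xi(p)\}\geq e^{-C'p}$ with $C'\geq1$. Replacing $p$ by $p/C'$ and using \eqref{xi}, we get $\mmp\{|X|>c'\xi(p)\}\geq e^{-p}$ for $p\geq C'$. Now \eqref{logtail} follows with $p=\kappa(x)$.
\end{proof}

\section{Proof of Theorem \ref{precise}}\label{p2}

We first trap the tail between a subsolution and a supersolution, in the spirit of the stochastic bounds of \cite{AD,BDIM}. A coupling then shows that the ratio of the tail to its approximation is almost constant on short intervals. A second comparison turns this into convergence.

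Throughout, $x$ is large and all estimates are uniform in $v\in\ms$. The symbol $\tO(g(x))$ stands for $O(g(x)\log^Cx)$ with some $C$. We write $\lambda$ for $\lambda(x)$ once this is defined, and put
$$\ell=\ell(x):=\log^2x,\qquad\zeta:=|B|+x\eta\geq|Z|.$$
We fix $c_0>0$ with $\mmp\{|B|\geq c_0\}>0$.

\begin{lem}\label{spec}
There are $\lambda_0,x_0>0$ such that for $x\geq x_0$ the equation $\rho(\lambda,x)=1$ has a unique positive root $\lambda(x)$. This root is smooth and nondecreasing in $x$. Moreover:
\begin{itemize}
\item[(a)] $\lambda_0\leq\lambda(x)\leq C\log x$, $\ m(x)\geq c/\lambda(x)$ and $c\leq h_x\leq C$.
\item[(b)] $\me[e^{\lambda Z+\lambda\zeta/2};\zeta>\ell]$ and $\me[e^{3\lambda|B|/2};|B|>\ell]$ are $O(x^{-j})$ for every $j$.
\item[(c)] For $j=1,2$, the $j$th derivatives in $x$ of $\lambda(x)$, $h_x$ and $\nu_x$ are $\tO(x^{-j})$, in the supremum and total variation norms. Also $\omega(x)=\tO(x^{-1})$ and $\omega'(x)=\tO(x^{-2})$.
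\end{itemize}
\end{lem}
\begin{proof}
By (A1), for $f\geq0$ the value $T_{\lambda,x}f(v)$ is within a factor $C_0$ of $M(\lambda x)\int\varphi(\lambda w)f(w)\sigma(\dd w)$, which does not depend on $v$. So $T_{\lambda,x}$ contracts Hilbert's projective metric \cite{Bir}. It has an eigenfunction $h>0$ with eigenvalue $\rho$ and $\sup h\leq C_0^2\inf h$. The Markov operator $f\mapsto T_{\lambda,x}(hf)/(\rho h)$ satisfies Doeblin's condition with a constant depending only on $C_0$. Thus $1$ is a simple isolated eigenvalue of $T_{\lambda,x}/\rho$, and its eigenprojection and reduced resolvent are bounded uniformly in $(\lambda,x)$. The operator is smooth in $(\lambda,x)$, hence so are these objects \cite{Kato}.

The function $\rho$ is nonincreasing in $x$. By H\"older's inequality, $\log\rho$ is convex in $\lambda$. Since $\mu\neq\delta_1$, we have $\sup_v\me e^{-s\eta}\leq1-c$ for large $s$. As $\rho(\lambda,x)\leq\me e^{\lambda|B|}\sup_v\me e^{-\lambda x\eta}$, there is a small $\lambda_0$ with $\rho(\lambda_0,x)\leq1-c'$ for large $x$. Also $\limsup_{\lambda\to0}\rho(\lambda,x)\leq1$. On the other hand, \eqref{rho} and (A2) give, for $\lambda\geq\lambda_0$,
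$$\rho(\lambda,x)\geq c(\lambda x)^{-\beta}\,\me e^{\lambda|B|/2}\geq c'(\lambda x)^{-\beta}e^{c_0\lambda/2}.$$
Hence the root exists, is unique and nondecreasing, and lies in $[\lambda_0,C\log x]$. At the root, $\partial_\lambda\rho=m(x)$, and convexity gives $m(x)\geq c/\lambda$. This proves (a) and the smoothness of $\lambda(x)$.

The last display also gives $\me e^{\lambda|B|/2}\leq x^C$ at the root. So $\me e^{2\lambda|B|}\leq x^{C'}$ by (B). Since $Z+3\zeta/4\leq2|B|$, the first expectation in (b) is at most $x^{C'}e^{-\lambda_0\ell/4}$. The second is bounded in the same way.

By (b) and \eqref{rho}, $\me[e^{\lambda Z}(1+\zeta)^j]=\tO(1)$ for every $j$. Differentiating the integrand of $T_{\lambda,x}$ in $\lambda$ costs a factor $O(1+\zeta)$. Differentiating it in $x$ costs a factor $O((1+\lambda)(1+\zeta)/x)$. Thus $\|\partial_\lambda^i\partial_x^jT_{\lambda,x}\|=\tO(x^{-j})$ at the root. The derivatives of $\rho$, of the eigenprojection and of the reduced resolvent are sums of products of derivatives of $T_{\lambda,x}$ and uniformly bounded operators. So they obey the same bounds. Since $1/m(x)=O(\log x)$, implicit differentiation of $\rho(\lambda(x),x)=1$ gives (c).
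\end{proof}

Define a Markov kernel from $\ms$ to $\ms\times\mr$ by
$$Q_xg(v):=h_x(v)^{-1}\me\big[e^{\lambda Z}h_x(w)g(w,Z)\big].$$
Acting on functions of $w$ alone, it has the stationary law $\pi_x:=h_x\nu_x$, and $\pi_x(Q_xg)=\mathbf{E}_xg$. Let $\bar Q_x$ be the law of $(w,Z)$ in the isotropic model, tilted by $e^{\lambda Z}$. In the isotropic model $w$, $1/(1+\eta)$ and $B$ are independent, with $w\sim\sigma$ and $1/(1+\eta)\sim\mu$. By (A1), \eqref{rho} and Lemma \ref{spec}(a), there is $c_1\in(0,1)$ with
\begin{equation}\label{doeblin}
Q_x(v,\cdot)\geq c_1\bar Q_x(\cdot)\quad\text{for all }v\in\ms\text{ and }x\geq x_0.
\end{equation}

Put $Y:=A_1X^{(1)}$ and $F(v,x):=\mmp\{\ip vY>x\}$. Then $X=B_1+Y$ with independent summands. So $Y$ has the law of $A(B+Y)$ with $A$, $B$, $Y$ independent. For $x>0$ this reads
\begin{equation}\label{eqF}
F=\mathcal{L}F,\qquad\text{where}\quad\mathcal{L}D(v,x):=\me\big[D(w,x-Z);\,A^\top v\neq0\big].
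\end{equation}
Our approximation to $F$ is
$$W(v,x):=h_x(v)e^{-\Lambda(x)},\qquad\Lambda(x):=\int_{x_0}^x(\lambda(y)+\omega(y))\dd y.$$
We enlarge $x_0$ so that $|\omega|\leq\lambda/2$ on $[x_0,\infty)$, and set $W(v,x):=W(v,x_0)$ for $x<x_0$. Since $\lambda(\cdot)$ is nondecreasing,
\begin{equation}\label{global}
W(w,x-z)\leq CW(v,x)e^{\lambda z+\lambda|z|/2},\quad z\in\mr.
\end{equation}
By Lemma \ref{spec}(c),
\begin{equation}\label{local}
W(w,x-z)=(1+o(1))\,h_x(w)e^{-\Lambda(x)+\lambda z}\quad\text{uniformly for }|z|\leq x^{1/3}.
\end{equation}
Combining \eqref{global} with Lemma \ref{spec}(b) gives
\begin{equation}\label{far}
\me[W(w,x-Z);\,\zeta>\ell]=O(x^{-2})W(v,x).
\end{equation}

\begin{lem}\label{barrier}
There are functions $W_\pm$ such that $cW\leq W_\pm\leq CW$ on $\ms\times\mr$, $W_\pm\sim W$ as $x\to\infty$, and
$$\mathcal{L}W_\pm=W_\pm\big(1\mp m(x)x^{-3/2}+\tO(x^{-2})\big).$$
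\end{lem}
\begin{proof}
Put
$$g_\pm(w,z):=\big(\omega(x)\mp x^{-3/2}\big)z-\tfrac12\lambda'(x)z^2-z\,\partial_x\log h_x(w).$$
By the definition of $\omega$, we have $\mathbf{E}_xg_\pm=\mp m(x)x^{-3/2}$. Let $u_\pm(\cdot,x):=(I-Q_x+\pi_x)^{-1}(Q_xg_\pm-\mathbf{E}_xg_\pm)$. Then
$$Q_xu_\pm+Q_xg_\pm=u_\pm\mp m(x)x^{-3/2}.$$
The inverse is uniformly bounded by \eqref{doeblin}. The estimates in Lemma \ref{spec} and its proof give $u_\pm=\tO(x^{-1})$ and $\partial_xu_\pm=\tO(x^{-2})$.

Define $W_\pm:=W(1+u_\pm)\exp(\mp2x^{-1/2})$ for large $x$, and $W_\pm:=W$ for the remaining $x$. For $|z|\leq\ell$, Taylor's formula and Lemma \ref{spec}(c) give
$$W_\pm(w,x-z)=h_x(w)e^{\lambda z}e^{-\Lambda(x)\mp2x^{-1/2}}\big(1+u_\pm(w,x)+g_\pm(w,z)+\tO(x^{-2})\big).$$
Substitute $z=Z$ and take expectations. By \eqref{far} and Lemma \ref{spec}(b), the event $\{\zeta>\ell\}$ contributes only to the error term, on both sides. We obtain
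$$\mathcal{L}W_\pm(v,x)=h_x(v)e^{-\Lambda(x)\mp2x^{-1/2}}\big(1+Q_xu_\pm(v)+Q_xg_\pm(v)+\tO(x^{-2})\big),$$
which is the claim.
\end{proof}

As $m(x)\geq c/\log x$, the term $m(x)x^{-3/2}$ dominates the error. We shall use the following comparison principle.

\begin{lem}\label{compare}
Let $x_1>0$, and let $D$ be a bounded Borel function on $\ms\times\mr$ that tends to $0$ as $x\to\infty$, uniformly in $v$. Suppose that $D\leq0$ for $x\leq x_1$, and that $D\leq\mathcal{L}D-\varepsilon(x)$ for $x>x_1$, where $\varepsilon$ is bounded away from $0$ on bounded sets. Then $D\leq0$.
\end{lem}
\begin{proof}
Suppose $s:=\sup D>0$. The points at which $D>s/2$ have $x$ in a bounded subset of $(x_1,\infty)$. At these points $D\leq s-\varepsilon_0$ for some $\varepsilon_0>0$, which is impossible.
\end{proof}

\begin{lem}\label{flat}
The ratio $r:=F/W$ is bounded away from $0$ and $\infty$ on $\ms\times\mr$. Moreover,
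$$\lim_{x\to\infty}\sup\big\{|r(v,y)-r(v',y')|:\ v,v'\in\ms,\ y,y'\in[x-\ell(x),x]\big\}=0.$$
\end{lem}
\begin{proof}
{\sc Boundedness}. Put $F_*(x):=\inf_vF(v,x)$. By (A1) and (A2), for each real $x$ the event $\{|x|\eta\leq c_0/4,\ip wB\geq c_0/2\}$ has probability at least some $c(x)>0$, uniformly in $v$. Hence $F_*(x)\geq c(x)F_*(x-c_0/4)$. Since $F_*(x)>0$ for very negative $x$, it is positive for all $x$.

Fix $x_1$ so large that $\pm(W_\pm-\mathcal{L}W_\pm)\geq m(x)x^{-3/2}W_\pm/2$ for $x>x_1$. Choose $c$ and $C$ with $cW_-\leq F\leq CW_+$ for $x\leq x_1$. Lemma \ref{compare}, applied to $F-CW_+$ and to $cW_--F$, extends these inequalities to all $x$.

{\sc Freezing the level}. Put $N:=\lfloor x^{1/4}\rfloor$ and $\delta:=x^{-1/3}$, and let $y\in[x-\ell,x]$. Iterate \eqref{eqF} $N$ times from $(w_0,y_0)=(v,y)$. Denote the successive steps by $(w_k,\eta_k,B_k)$, so that $y_k=y_{k-1}(1+\eta_k)-\ip{w_k}{B_k}$. Put
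$$S_n:=\sum_{k\leq n}\big(\ip{w_k}{B_k}-x\eta_k\big).$$
Call step $k$ bad if $|B_k|+x\eta_k>2\ell$, and let $E$ be the event that none of the $N$ steps is bad. Before the first bad step, $y_k=x+\tO(N)$. On $E$,
$$|y_N-(y-S_N)|=\Big|\sum_{k\leq N}(y_{k-1}-x)\eta_k\Big|=\tO(N^2/x)\leq\delta.$$
Apply \eqref{far} at the level $y_{k-1}$, and use the boundedness of $r$ and \eqref{eqF}. This shows that the paths whose first bad step is the $k$th contribute $O(x^{-2})F(v,y)$. Therefore
$$F(v,y)=(1+o(1))\,\me[F(w_N,y_N);E].$$
Since $F$ is nonincreasing in its second argument, on $E$ the value $F(w_N,y_N)$ lies between $F(w_N,y-S_N+\delta)$ and $F(w_N,y-S_N-\delta)$.

Let $\mathbf{Q}_v$ be the law of the steps tilted by $e^{\lambda S_N}h_x(w_N)/h_x(v)$. Under $\mathbf{Q}_v$ the process $(w_k,S_k)$ moves according to $Q_x$, and $\mathbf{Q}_v(E)\to1$ by Lemma \ref{spec}(b). Writing $F=rW$ and using \eqref{local}, we arrive at
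\begin{equation}\label{sandwich}
\int r(w_N,y-S_N+\delta)\,\dd\mathbf{Q}_v-o(1)\leq r(v,y)\leq\int r(w_N,y-S_N-\delta)\,\dd\mathbf{Q}_v+o(1).
\end{equation}

{\sc Coupling}. In view of \eqref{sandwich}, it suffices to prove the following. The total variation distance between the $\mathbf{Q}_v$-law of $(w_N,S_N+t)$ and the $\mathbf{Q}_{v'}$-law of $(w_N,S_N)$ tends to $0$, uniformly in $v$, $v'$ and $|t|\leq2\ell$.

Using \eqref{doeblin}, mark each step independently with probability $c_1$. Draw marked steps from $\bar Q_x$ and the others from the residual kernel. Run the two processes with the same marks, and with identical steps from the first marked step on. With probability tending to $1$, the first mark occurs before time $\log x$, and the two sums then differ by $\tO(1)$.

Split the later steps into consecutive pairs. With probability tending to $1$, at least $cN$ pairs have both steps marked. The direction drawn at the first step of such a pair has no influence on any other step, nor on $w_N$. So, given the marks and all other steps, the increments at these first steps are independent, each with the law of $Z$ under $\bar Q_x$.

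We claim that this law has a uniform component. The tilting weight of $B$ under $\bar Q_x$ increases with $|B|$. Hence $\{|B|\geq c_0\}$ has tilted probability at least $\mmp\{|B|\geq c_0\}$. Given $(B,\eta)$, the variable $\lambda(|B|-\ip wB)$ has density proportional to
$$e^{-s}\big(s(2R-s)\big)^{(d-3)/2},\quad 0<s<2R,\qquad R:=\lambda|B|.$$
Put $R_0:=\lambda_0c_0$. This density is bounded below on $[R_0/2,R_0]$, uniformly in $R\geq R_0$. So, with probability at least $c$, the increment is the sum of a uniform variable on $[0,R_0/(2\lambda)]$ and an independent variable.

Thus, with probability tending to $1$, $S_N$ contains at least $c'N$ such uniform variables, independent of everything else. Their sum has a unimodal density bounded by $C\lambda N^{-1/2}$. A shift of size $\tO(1)$ therefore changes its law by $\tO(N^{-1/2})$ in total variation. This completes the proof.
\end{proof}

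\begin{proof}[Proof of Theorem \ref{precise}]
{\sc Proof of \eqref{proj}}. Put $c_*:=\liminf_{x\to\infty}\inf_vr(v,x)\in(0,\infty)$ and fix $\varepsilon>0$. By Lemma \ref{flat}, there are arbitrarily large $x_1$ such that $F\leq(c_*+\varepsilon)W_+$ on $\ms\times[x_1-\ell(x_1),x_1]$. Define
$$D:=\big(F-(c_*+\varepsilon)W_+\big)\mathbf{1}_{\{x\geq x_1-\ell(x_1)\}}.$$
For $x>x_1$, a step to a level below $x_1-\ell(x_1)$ requires $Z>\ell(x)$. By \eqref{far}, the indicator therefore changes $\mathcal{L}D$ by $O(x^{-2})W$ only. By Lemma \ref{barrier}, $D\leq\mathcal{L}D-c\,m(x)x^{-3/2}W$ for $x>x_1$, provided that $x_1$ is large. Lemma \ref{compare} gives $D\leq0$. As $\varepsilon$ is arbitrary, $F\sim c_*W$ uniformly in $v$.

Next, $\mmp\{\ip vX>x\}=\me F(v,x-\ip vB)$. By \eqref{global}, \eqref{local} and Lemma \ref{spec}(b), this equals
$$W(v,x)\big((c_*+o(1))\varphi(\lambda v)+O(x^{-j})\big)$$
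for every $j$. Jensen's inequality gives $\varphi(\lambda v)\geq e^{-\lambda\me|B|}\geq x^{-C}$, and \eqref{proj} follows.

{\sc Proof of \eqref{radial}}. Put $j:=(d-1)/2$ and $H(x):=\int f(v)\mmp\{\ip vX>x\}\sigma(\dd v)$. Lemma \ref{spec} and the bound $\varphi(\lambda v)\geq x^{-C}$ give $\partial_x\log\varphi(\lambda(x)v)=\tO(x^{-1})$. So, by \eqref{proj}, $H$ is asymptotic to a function with logarithmic derivative $-\lambda(x)+\tO(x^{-1})$. Hence
\begin{equation}\label{Hreg}
\frac{H(x+s/\lambda)}{H(x)}\to e^{-s}\quad(s\in\mr),\qquad\frac{H(x+s/\lambda)}{H(x)}\leq Ce^{-s/2}\quad(s\geq0).
\end{equation}
For $u\in\ms$, the cap $\{v\in\ms:\ip vu>1-t\}$ has $\sigma$-measure of order $t^j$ for $t\in(0,1]$. As $t\to0$, this measure is asymptotic to $\gamma t^j$, where
$$\gamma:=\frac{2^{j-1}\Gamma(d/2)}{\sqrt\pi\,\Gamma(j+1)}.$$
Define measures on $\mr$ by
$$n_x(\dd t):=\frac{\gamma}{(x\lambda)^jH(x)}\,\me\big[f(X/|X|);\ \lambda(|X|-x)\in\dd t\big].$$
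The cap estimate gives $H(y)\geq c(y\lambda)^{-j}\mmp\{|X|>y+1/\lambda\}$ for $y\geq x/2$. By \eqref{Hreg}, $n_x((s+1,\infty))$ is therefore bounded in $x$ for each real $s$, and it is at most $C(1+s)^je^{-s/2}$ for $s\geq0$.

So the family $(n_x)$ is vaguely relatively compact, and its right tails decay exponentially, uniformly in $x$. By the cap asymptotics and the uniform continuity of $f$,
$$\frac{H(x+s/\lambda)}{H(x)}=\int_{(s,\infty)}(t-s)^j\,n_x(\dd t)+o(1).$$
Thus each limit point $n$ satisfies $\int_{(s,\infty)}(t-s)^jn(\dd t)=e^{-s}$ for all $s$. This determines $n$, as one sees by integrating fractionally up to an integer order and then differentiating. Hence $n(\dd t)=e^{-t}\dd t/\Gamma(j+1)$. It follows that $n_x((0,\infty))\to1/\Gamma(j+1)$, which is \eqref{radial}.
\end{proof}

\section{Proof of Corollary \ref{gamma}}\label{p3}

The spectral facts in the proof of Lemma \ref{spec} also hold for $T_{\lambda,\infty}$. In particular, $b$ exists and $m>0$. Put $R_{\lambda,x}:=T_{\lambda,x}-T_{\lambda,\infty}$. This is a positive operator, so $\lambda(x)\in[\lambda_0,b]$. By (A1) and the assumption on $\mu$,
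$$\sup_v\me[\eta^ie^{-s\eta};\,0<\eta<\infty]=O(s^{-1-i}),\quad s\to\infty,$$
for every $i\geq0$. Hence, uniformly in $\lambda\in[\lambda_0,b]$,
$$\|R_{\lambda,x}\|+\|\partial_\lambda R_{\lambda,x}\|=O(x^{-1}),\qquad\|\partial_xR_{\lambda,x}\|=O(x^{-2}).$$
Thus $\rho(\lambda(x),\infty)=1+O(x^{-1})$. Since $\log\rho(\cdot,\infty)$ is convex and negative at $\lambda_0$, we get $b-\lambda(x)=O(x^{-1})$. Consequently $h_x\to h$ uniformly and $m(x)\to m$. First-order perturbation of the eigenvalue $1$ of $T_{b,\infty}$ gives
$$0=-m(b-\lambda(x))+\nu(R_{b,x}h)+O(x^{-2}),$$
that is,
\begin{equation}\label{gap}
b-\lambda(x)=\int_{(0,\infty)}e^{-bxt}G(\dd t)+O(x^{-2}).
\end{equation}
Implicit differentiation shows that $\lambda'(x)$ and $\partial_xh_x$ are $O(x^{-2})$. Since $\mathbf{E}_xZ^2$ is bounded, $\omega(x)=O(x^{-2})$. Integrating \eqref{gap} and substituting into \eqref{proj} proves the first claim. The claim about $X/|X|$ then follows from \eqref{radial}.

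If $G((0,t])=gt+O(t^{1+\varepsilon})$, where we may take $\varepsilon\leq1$, then the right-hand side of \eqref{gap} is $g/(bx)+O(x^{-1-\varepsilon})$. So the right-hand side of \eqref{proj} is asymptotic to a constant multiple of $\varphi(bv)h(v)x^{g/b}e^{-bx}$. An application of \eqref{radial} with $f\equiv1$ completes the proof. \qed

\end{document}
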